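\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mt}{\mathcal{M}_\mathit{type}}
\newcommand{\Mp}{\mathcal{M}_\mathit{proc}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\btran}[1]{\xhookrightarrow{#1}}

\title{A Short Proof that Almost-Sure Coverability Is Decidable
for Probabilistic Basic Parallel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a probabilistic Basic Parallel Process, randomly scheduled processes are
replaced by random multisets of processes. Bonnet, Kiefer and Lin proved that
one can decide whether such a system reaches an upward-closed set with
probability~$1$. We give a short proof of their theorem. One saturation loop,
run forwards and backwards, produces two finite lists, and the answer is read
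off by comparing them. The probabilistic part of the proof is a one-step
inequality that holds for both of their scheduling models. We use only
Dickson's lemma and the divergence of the harmonic series.
\end{abstract}

\section{Introduction}

A probabilistic basic parallel process (pBPP) describes a population of
processes that reproduce and die without communicating. Each process has a
type, and the type determines the distribution of its offspring. Take, for
example, the rules
\begin{equation}\label{eq-example}
 X \btran{0.5} XX \qquad X \btran{0.5} XY \qquad\qquad Y \btran{1} \varepsilon\,.
\end{equation}
Here a scheduled $X$-process survives and spawns either an $X$-process or a
$Y$-process, with equal probability. A scheduled $Y$-process disappears.

A \emph{configuration} counts the processes of each type. In every step one
process is scheduled, by drawing uniformly either one of the types present or
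one of the processes present. Each of these conventions defines a Markov chain
on the configurations. The \emph{coverability problem} is to determine whether
the chain almost surely reaches a given upward-closed set~$F$. In the example
one may ask whether, starting from a single $X$-process, two $Y$-processes will
almost surely be present at the same time.

The main theorem of Bonnet, Kiefer and Lin~\cite[Theorem~4]{BKL14} says that
this problem is decidable, with the same answer for both chains. Their proof
has four parts.
\begin{enumerate}
\item The chains are shown to be globally coarse: the positive probabilities of
 reaching~$F$ are bounded away from~$0$. For one chain this is taken
 from~\cite{AHM07}. For the other it is proved by comparison with a system in
 which all types are cloned.
\item Three lemmas of~\cite{AHM07} then turn the problem into a question about
 paths.
\item A backward fixed-point computation finds the configurations that can
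 reach~$F$.
\item A Karp-Miller-style tree answers the question about paths. It is finite by
 the lemmas of Dickson and K\"onig, and its pruning is justified by rearranging
 shortest paths.
\end{enumerate}

We give a simpler, self-contained proof of the full theorem. In
Section~\ref{sub-saturation} we observe that the loop that performs part~3 also
does the job of part~4. No tree is built and no path is rearranged. In
Section~\ref{sub-drift} we replace parts 1 and~2 by one inequality: the
\emph{order} in which the backward loop finds its configurations defines a
bounded potential, whose expectation grows at step~$t$ by an amount of order at
least $1/t$ while $F$ is reachable but not yet reached. As $\sum 1/t$ diverges,
this cannot go on forever. Section~\ref{sub-decidability} deduces the theorem.
We do not revisit the other results of~\cite{BKL14}, which concern lower
bounds, Markov decision processes and other classes of targets.

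\paragraph{Related work.}
The closest work is~\cite{BKL14}, and we keep two of its ideas: a configuration
that covers an earlier one need not be explored, and a linearly growing
population leads to a harmonic series. Our final test is a finite form of the
path criterion of Abdulla, Ben Henda and Mayr~\cite{AHM07}, who also showed that
the problem is undecidable for probabilistic vector addition systems with
states.

Both uses of the saturation loop are classical. The backward one is the
coverability algorithm for well-structured transition
systems~\cite{ACJT96,FS01}, and the forward one is the procedure for
downward-compatible systems in~\cite{FS01}. Drift arguments go back to
Foster~\cite{Foster53}, and exponential potentials are a standard device in
them, see Hajek~\cite{Hajek82}. Ranks with a designated helpful transition come
from proofs of fair termination~\cite{LPS81}. Our contribution is the potential
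of Proposition~\ref{prop-drift} and the resulting proof.

Recent work on well-structured Markov chains addresses quantitative questions.
Aspnes~\cite{Aspnes25} bounds expected hitting times when transitions preserve
the size of the system, which pBPP rules need not do. Faure, Finkel, Fougea and
Ye~\cite{FFFY26} approximate coverability probabilities and prove that
stochastically monotone chains are globally coarse. The chains of a pBPP need
not be stochastically monotone: in~\eqref{eq-example}, the next configuration
covers $XX$ with probability $1/2$ from~$X$, but only with probability $1/4$
from~$XY$. Faure, Finkel and Ye~\cite{FFY26} use a drift condition on the size
of states to bound the number of steps that an approximation has to explore.

\section{Preliminaries}

\paragraph{Probabilistic BPPs and their configurations.}
Let $\Gamma$ be a finite set of \emph{types} and let $\N=\{0,1,\ldots\}$.
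\emph{Configurations} are vectors in~$\N^\Gamma$, added and compared
componentwise. We also write them as words, so a type~$X$ is a unit vector and
$\varepsilon$ is the zero vector. Put $|\gamma|:=\sum_{X}\gamma(X)$. We say
that $\gamma$ \emph{covers}~$\phi$ if $\gamma\ge\phi$. For a list~$L$ of
configurations, $L\up$ is the set of configurations that cover some entry
of~$L$. \emph{Dickson's lemma}~\cite{Dickson13} states that in every infinite
sequence of configurations some element covers an earlier one. In particular,
every upward-closed set has the form $L\up$ for a finite list~$L$.

A \emph{pBPP} over~$\Gamma$ is a finite set of \emph{rules} $X\btran{p}\beta$,
with $X\in\Gamma$, $\beta\in\N^\Gamma$ and rational $p\in(0,1]$, in which the
probabilities~$p$ of the rules for each type~$X$ sum to~$1$. We omit~$p$ when it
is irrelevant. The rule $X\btran{}\beta$ is \emph{applicable} in~$\gamma$ if
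$\gamma(X)\ge1$. Applying it is a \emph{step} from $\gamma$ to the
\emph{successor} $\gamma-X+\beta$.

\paragraph{Markov Chains induced by a pBPP.}
In a configuration~$\gamma$ we give each type~$X$ a \emph{weight}
$w_\gamma(X)$, and we put $W_\gamma:=\sum_X w_\gamma(X)$. In
$\gamma\neq\varepsilon$ the chain applies the rule $X\btran{p}\beta$ with
probability $p\cdot w_\gamma(X)/W_\gamma$. In~$\varepsilon$ it stays forever.
The two chains of~\cite{BKL14} are $\Mt$, where
$w_\gamma(X)=\min\{1,\gamma(X)\}$, and $\Mp$, where $w_\gamma(X)=\gamma(X)$. We
treat them together, using only that
\begin{equation}\label{eq-weights}
 \min\{1,\gamma(X)\}\;\le\; w_\gamma(X)\;\le\;\gamma(X)\,.
\end{equation}
Thus every step has positive probability, and $W_\gamma\le|\gamma|$. We write
$\P(\alpha_0\models\Diamond F)$ for the probability that the chain started
in~$\alpha_0$ visits the set~$F$.

\section{The Coverability Problem for the Markov Chain}

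An instance of the coverability problem consists of a pBPP, an initial
configuration~$\alpha_0$, and a list $\phi_1,\ldots,\phi_n$ that represents the
upward-closed set $F=(\phi_1,\ldots,\phi_n)\up$. The question is whether
$\P(\alpha_0\models\Diamond F)=1$. We fix an instance for the rest of this
section.

\subsection{Saturation}\label{sub-saturation}

Let $f$ be a computable map from configurations to finite sets of
configurations. To \emph{saturate} a finite list~$L$ under~$f$, run the
following loop:
\begin{quote}
While there are an entry $\alpha$ of~$L$ and some $\gamma\in f(\alpha)$ with
$\gamma\notin L\up$, append one such~$\gamma$ to~$L$.
\end{quote}
No appended entry covers an earlier entry, so the loop terminates by Dickson's
lemma. The final list~$L$ has two properties:
\begin{itemize}
\item[(i)] every appended entry belongs to $f(\alpha)$ for some earlier
 entry~$\alpha$;
\item[(ii)] $f(\alpha)\subseteq L\up$ for every entry~$\alpha$.
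\end{itemize}

The \emph{forward list}~$A$ is obtained by saturating the list $(\alpha_0)$,
where $f(\alpha)$ is the set of successors of~$\alpha$ if $\alpha\notin F$, and
is empty if $\alpha\in F$.

\begin{lemma}\label{lem-forward}
Every step from a configuration in $A\up\setminus F$ leads into~$A\up$.
\end{lemma}
\begin{proof}
Let the step go from $\gamma$ to $\gamma'=\gamma-X+\beta$, and take
$\alpha\in A$ with $\alpha\le\gamma$. If $\alpha(X)=0$, then
$\gamma'\ge\gamma-X\ge\alpha$. Otherwise $\gamma'$ covers the successor
$\alpha-X+\beta$ of~$\alpha$. As $F$ is upward-closed, we have
$\alpha\notin F$, so this successor is in~$A\up$ by~(ii). \qed
\end{proof}

The \emph{backward list} $B=(\phi_1,\ldots,\phi_n,\ldots,\phi_m)$ is obtained by
saturating $(\phi_1,\ldots,\phi_n)$ under
\[
 f(\phi):=\{\,X+(\phi-\beta)^+ \mid X\btran{}\beta \text{ is a rule}\,\}\,,
\]
where $(\cdot)^+$ replaces negative components by~$0$. Note that
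$F\subseteq B\up$.

\begin{lemma}\label{lem-backward}\leavevmode
\begin{itemize}
\item[(a)] No step leads from outside $B\up$ into~$B\up$.
\item[(b)] If $\gamma\ge\phi_i$ with $i>n$, then some step from~$\gamma$ leads
 to a configuration that covers $\phi_j$ for some $j<i$.
\end{itemize}
\end{lemma}
\begin{proof}
The rule $X\btran{}\beta$ is applicable in~$\gamma$ with a result
covering~$\phi$ if and only if $\gamma-X\ge0$ and $\gamma-X\ge\phi-\beta$, that
is, if and only if $\gamma\ge X+(\phi-\beta)^+$. Hence (a) follows from~(ii),
and (b) follows from~(i). \qed
\end{proof}

\subsection{A Potential Function}\label{sub-drift}

The \emph{rank} of $\gamma\in B\up$ is the least~$i$ with $\gamma\ge\phi_i$. By
Lemma~\ref{lem-backward}(b), outside~$F$ some step lowers the rank. This step
may be very unlikely, since it may compete with many other processes. However,
only boundedly many of those can spoil the rank. An exponential scale makes the
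one helpful step outweigh them all.

Choose $K\in\N$ and $q>0$ such that $|\phi_i|\le K$ for all $i\le m$ and every
rule has probability at least~$q$. Put $c:=1+(K+1)/q$, and define
$h:\N^\Gamma\to[0,1]$ by
\[
 h(\gamma):=\begin{cases}
  c^{-i} & \text{if $\gamma\in B\up$ has rank $i$,}\\
  0      & \text{if $\gamma\notin B\up$.}
 \end{cases}
\]

\begin{proposition}\label{prop-drift}
Let $\gamma\in B\up\setminus F$, and let $\gamma'$ be the next configuration of
the chain started in~$\gamma$. Then $\gamma\ne\varepsilon$ and
\[
 \E\,h(\gamma')-h(\gamma)\;\ge\;\frac{c^{-m}}{|\gamma|}\,.
\]
\end{proposition}
\begin{proof}
Let $i$ be the rank of~$\gamma$. As $\gamma\notin F$, we have $i>n$. So
Lemma~\ref{lem-backward}(b) gives a step that lowers the rank; in particular
$\gamma\ne\varepsilon$. By~\eqref{eq-weights} this step has probability at least
$q/W_\gamma$, and it increases $h$ by at least $(c-1)\,h(\gamma)$.

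A step can decrease~$h$ only if its result no longer covers~$\phi_i$, hence only
if it schedules a type~$Y$ with $\gamma(Y)=\phi_i(Y)$. By~\eqref{eq-weights}
these types have total weight at most $|\phi_i|\le K$. So $h$ decreases with
probability at most $K/W_\gamma$, and then by at most $h(\gamma)$. Altogether,
\[
 \E\,h(\gamma')-h(\gamma)
 \;\ge\;\frac{q\,(c-1)-K}{W_\gamma}\,h(\gamma)
 \;=\;\frac{h(\gamma)}{W_\gamma}
 \;\ge\;\frac{c^{-m}}{|\gamma|}\,. \tag*{$\square$}
\]
\end{proof}

\subsection{Decidability}\label{sub-decidability}

We can now prove the theorem of~\cite{BKL14}.

\begin{theorem}\label{thm-main}
In both $\Mt$ and $\Mp$ we have
\[
 \P(\alpha_0\models\Diamond F)=1
 \quad\Longleftrightarrow\quad
 \text{every entry of $A$ covers an entry of $B$.}
\]
Hence the coverability problem is decidable, and its answer is the same for the
two chains.
\end{theorem}
\begin{proof}
The lists $A$ and~$B$ are finite, computable and independent of the weights, so
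it suffices to prove the equivalence.

Suppose some $\alpha\in A$ is not in~$B\up$. By~(i), a finite sequence of steps,
all taken from configurations outside~$F$, leads from $\alpha_0$ to~$\alpha$.
The chain follows it with positive probability. From then on it stays outside
$B\up\supseteq F$, by Lemma~\ref{lem-backward}(a). Hence
$\P(\alpha_0\models\Diamond F)<1$.

Conversely, suppose that $A\up\subseteq B\up$. Let
$\gamma_0,\gamma_1,\ldots$ be the chain started in~$\alpha_0$ and frozen as soon
as it visits~$F$, and let $u:=1-\P(\alpha_0\models\Diamond F)$. By
Lemma~\ref{lem-forward}, every $\gamma_t$ lies in $A\up\subseteq B\up$. Choose
$z\ge1$ such that $|\alpha_0|\le z$ and $|\beta|\le z$ for all rules
$X\btran{}\beta$. Then $|\gamma_t|\le z\,(t+1)$.

If $\gamma_t\in F$, then $h(\gamma_{t+1})=h(\gamma_t)$. If $\gamma_t\notin F$,
which has probability at least~$u$, then Proposition~\ref{prop-drift} applies.
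Averaging over the finitely many values of~$\gamma_t$ gives
\[
 \E\,h(\gamma_{t+1})-\E\,h(\gamma_t)\;\ge\;\frac{u\,c^{-m}}{z\,(t+1)}\,.
\]
We sum this over $t=0,\ldots,T-1$. Since $0\le h\le1$, we obtain
\[
 1\;\ge\;\frac{u\,c^{-m}}{z}\Bigl(1+\frac12+\cdots+\frac1T\Bigr)
 \qquad\text{for all } T\ge1\,.
\]
The harmonic series diverges, so $u=0$. \qed
\end{proof}

\begin{example}
Take the pBPP~\eqref{eq-example} with $\alpha_0=X$ and $F=YY\up$. Both
successors of~$X$ cover~$X$, so $A=(X)$. The backward list is $B=(YY,XY,X)$.
Therefore $F$ is reached almost surely. If $X$ is also given a rule
$X\btran{}\varepsilon$, with the probabilities adjusted to make room for it,
then $B$ is unchanged but $A=(X,\varepsilon)$, and the answer becomes negative.
\end{example}

\section{Conclusions and Future Work}

Almost-sure coverability for pBPPs reduces to comparing two saturated lists, and
one drift inequality justifies the comparison. That a rule consumes just one
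process is essential in Lemma~\ref{lem-forward}: a step from a larger
configuration either can be copied in the smaller one or leaves it covered.

The proof applies unchanged to all weights that satisfy~\eqref{eq-weights}. The
upper bound in~\eqref{eq-weights} cannot simply be dropped. Take the rules
$X\btran{1}XX$ and $Y\btran{1}YY$, with $\alpha_0=XY$ and $F=XX\up$, an instance
also discussed in~\cite{BKL14}. Then $A=(XY)$ and $B=(XX,X)$, so the test
succeeds. But with weights $w_\gamma(Z)=\gamma(Z)^2$ the chain avoids~$F$ with
probability $\prod_{k\ge1}k^2/(k^2+1)>0$.

We have not addressed the exact complexity of the problem, which is
nonelementary by~\cite{BKL14}. It would also be interesting to know whether
saturation gives an equally short proof for the existential scheduling problem
of~\cite{BKL14}, whose solution there relies on Petri-net reachability.

\end{document}
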